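# Induction in stages for coactions without normality or maximality

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Huef, Kaliszewski, Raeburn and Williams proved induction in stages for maximal coactions of a locally compact group $G$ and normal subgroups of $G$. We prove it for arbitrary chains of closed subgroups: for the full crossed products of every maximal coaction, and for the spatial crossed products of every coaction. In particular, their theorem holds with the word "maximal" deleted. We then determine exactly when both hypotheses can be dropped for full crossed products. Induction from $G/K$ to $G/H$ exists for all coactions if and only if $L^2(K/H)$ is weakly contained in the restriction of a unitary representation of $G$. For almost connected $G$, this holds for all $H\subseteq K$ if and only if $G$ is amenable.

## 1. Introduction

Let $\delta$ be a coaction of a locally compact group $G$ on a $C^*$-algebra $B$, and let $H\subseteq K\subseteq L$ be closed subgroups. One wants to induce representations from the crossed product of $B$ by $G/K$ to the crossed product by $G/H$. Induction in stages says that inducing from $G/L$ to $G/H$ through $G/K$ is the same as inducing directly.

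### Previous results

Mansfield [15] introduced this kind of induction for amenable normal subgroups. The best results on stages known to me are the following.

* Kaliszewski, Quigg and Raeburn [14] treat normal subgroups of $G$ for which "Mansfield imprimitivity works".
* An Huef, Kaliszewski, Raeburn and Williams [1, Theorem 1.1] treat maximal $\delta$, with $H=\{e\}$ and $K,L$ normal in $G$, using the bimodules of [13]. For dual coactions they allow any $L$ [1, Proposition 6.1].
* The same authors [2, Theorem 7.3] treat normal $\delta$ and reduced crossed products, with $H$ and $K$ normal in $L$.
* Buss and Echterhoff [4] define full crossed products by arbitrary $G/H$ as generalized fixed-point algebras, Morita equivalent to $(B\rtimes_\delta G)\rtimes H$. They show that full and reduced fixed-point algebras can be formed in stages along a normal subgroup.

In all these results the step from $G/K$ to $G/H$ uses an action of the *group* $K/H$.

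### New results

In §2 we define the full crossed product $B_H=B\rtimes_\delta(G/H)$ by a universal property. It equals $B\rtimes_{\delta|}(G/H)$ when $H$ is normal. We write $e$ for the trivial subgroup and $A=B_e=B\rtimes_\delta G$.

In §4 we define the module $\mathcal E(H,K)$ of half-densities along the fibres of $G/H\to G/K$. Put
$$Y(H,K)=\mathcal E(H,K)\otimes_{C_0(G/K)}B_K .$$
The problem is to make $B$ act on the left. At most one action is compatible with translation by $G$, in the sense of §3. If it exists, we call $(H,K)$ *admissible* for $\delta$, and $Y(H,K)$ is then a $B_H$–$B_K$ correspondence (right-Hilbert bimodule).

**Theorem A.** *Let $\delta$ be maximal. Then every pair $H\subseteq K$ of closed subgroups is admissible, and the following hold.*

1. *For all closed $H\subseteq K\subseteq L$,*
$$Y(H,K)\otimes_{B_K}Y(K,L)\cong Y(H,L).\tag{1.1}$$
*For $H=e$ the isomorphism respects the left actions of $A\rtimes_{\hat\delta}K$.*
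2. *$Y(H,K)$ is an imprimitivity bimodule between $B\boxtimes\mathcal K(\mathcal E(H,K))$, defined in §2, and $B_K$. If $H$ is normal in $K$, the first algebra is $B_H\rtimes(K/H)$.*
3. *$B_H$ is the full crossed product of [4]. If $H$ and $K$ are normal in $G$, then $Y(H,K)$ is the Mansfield bimodule $Y^{G/H}_{G/K}(\delta|)$ of [1, 13].*

For any coaction, define the *spatial crossed product*
$$R_H=\overline{\operatorname{span}}\ (\mathrm{id}\otimes\lambda_{G/H})\delta(B)\,\big(1\otimes M(C_0(G/H))\big)\subseteq\mathcal L(B\otimes L^2(G/H)).$$
Here $\lambda_{G/H}$ is the quasi-regular representation and $M$ denotes multiplication operators.

**Theorem B.** *For every coaction and all closed $H\subseteq K\subseteq L$, the module $Y_s(H,K)=\mathcal E(H,K)\otimes_{C_0(G/K)}R_K$ is an $R_H$–$R_K$ correspondence, and*
$$Y_s(H,K)\otimes_{R_K}Y_s(K,L)\cong Y_s(H,L).$$
*If $H$ is normal in $G$, then $R_H=B\rtimes_{\delta|}(G/H)$. If $\delta$ is normal, then $R_H$ is the reduced crossed product, and $Y_s(H,K)$ is the bimodule of [2] whenever $H$ is normal in $K$.*

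Thus [1, Theorem 1.1] remains true without normality, and also without maximality. Likewise [2, Theorem 7.3] remains true for arbitrary closed subgroups.

The next theorem says when both hypotheses can be dropped at once for full crossed products. Its proof shows that $(e,K)$ is admissible for every coaction, so that (c) makes sense.

**Theorem C.** *For closed subgroups $H\subseteq K$ of $G$, the following are equivalent.*

* *(a) $\lambda_{K/H}$ is weakly contained in $u|_K$ for some unitary representation $u$ of $G$.*
* *(b) $(H,K)$ is admissible for every coaction of $G$.*
* *(c) For every coaction of $G$ there is some $B_H$–$B_K$ correspondence $Y$ with $Y(e,H)\otimes_{B_H}Y\cong Y(e,K)$ as $(A\rtimes H)$–$B_K$ correspondences.*

*For any coaction, if $(H,K)$ and $(K,L)$ are admissible, then so is $(H,L)$, and (1.1) holds.*

Condition (c) is the strong form of induction in stages [1, Corollary 6.4]. So when (a) fails, no other choice of bimodule restores it. Condition (a) holds if $H$ is amenable, if $H$ is normal in $G$, or if $K$ is open. By Wiersma [19] it holds for all pairs in a QSIN group.

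**Theorem D.** *If the identity component of $G$ is not amenable, then (a) fails for some discrete free subgroup $K$ and some $H$ of index two in $K$. Consequently, for almost connected $G$, all pairs are admissible for all coactions if and only if $G$ is amenable.*

Expressing covariance as a commutation relation follows Vaes [18] and the maximal twisted tensor product of Roy and Timmermann [17]. Full crossed products by $G/H$ appear earlier for dual coactions [8] and discrete groups [9]. Functoriality of the *minimal* twisted tensor product is studied in [16]. Our main tool is Theorem 3.2, which uses maximality to induce along any equivariant correspondence.

## 2. Covariant pairs

### Conventions and standard facts

We make no countability assumptions. Representations of $C^*$-algebras are nondegenerate and act on Hilbert modules. Square brackets denote closed linear span, $\prec$ denotes weak containment, and $\lambda,\rho$ are the regular representations of $G$.

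Coactions are full and injective, and satisfy $[\delta(B)(1\otimes C^*(G))]=B\otimes C^*(G)$. For a representation $\pi$ of $B$ and a unitary representation $u$ of $G$ on a Hilbert space $\mathcal W_u$, put
$$\pi\odot u=(\pi\otimes u)\circ\delta,\qquad \tilde\pi=\pi\odot\lambda .$$
Then $\pi\odot1=\pi$ and $(\pi\odot u)\odot v=\pi\odot(u\otimes v)$. We use the following facts.

**(F1)** [7, Appendix A] Let $w_G$ be the canonical map $G\to \mathcal M(C^*(G))$. The algebra $A=B\rtimes_\delta G$ is universal for pairs $(\pi,\mu)$ of representations of $B$ and $C_0(G)$ such that
$$\pi\odot u=\operatorname{Ad}W^u\circ(\pi\otimes1)\ \text{ for all }u,\qquad W^u=(\mu\otimes u)(w_G).\tag{2.1}$$
The pair $(\tilde\pi,1\otimes M)$ satisfies (2.1). Its integrated form is faithful if $\pi$ is, and $1\otimes\rho$ implements the dual action $\hat\delta$ in it. The coaction is *normal* if $\widetilde{\mathrm{id}}$ is faithful.

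**(F2)** [6] The coaction is *maximal* if
$$\Phi=\widetilde{\mathrm{id}}\rtimes(1\otimes M)\rtimes(1\otimes\rho):A\rtimes_{\hat\delta}G\to B\otimes\mathcal K(L^2G)$$
is an isomorphism. Dual coactions on full crossed products are maximal. Every coaction is an equivariant quotient $q:B^m\to B$ of a maximal one with the same crossed product $A$.

**(F3)** [20] For a unitary representation $\tau$ of $K$, let $\pi_\tau=M\rtimes\operatorname{Ind}_K^G\tau$ be the corresponding representation of $C_0(G/K)\rtimes G$. This assignment comes from a Morita equivalence, so $\pi_\tau\prec\pi_{\tau'}$ if and only if $\tau\prec\tau'$. Tensoring this system of imprimitivity with a representation $v$ of $G$ gives $\pi_{\tau\otimes v|_K}$.

**(F4)** The restriction $\lambda|_K$ is quasi-equivalent to the regular representation of $K$ (Herz's restriction theorem). Also $[M(C_0(G))\rho(C^*(G))]=\mathcal K(L^2G)$.

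### Fields

Let $\pi_1,\pi_2$ be representations of $B$ on Hilbert modules $\mathcal H_1,\mathcal H_2$ over the same algebra. A bounded norm-continuous function $T:G\to\mathcal L(\mathcal H_1,\mathcal H_2)$ acts pointwise as an operator
$$\tilde T:\mathcal H_1\otimes L^2G\to\mathcal H_2\otimes L^2G .$$
Call $T$ a *field from $\pi_1$ to $\pi_2$* if $\tilde T\tilde\pi_1(b)=\tilde\pi_2(b)\tilde T$ for all $b\in B$.

Pointwise products of fields are fields. The field property is preserved when the modules are tensored with a representation of their coefficient algebra, and it can be tested with a faithful one.

**Example 2.1.** Let $\delta$ be a dual coaction and $\pi_i=\nu_i\rtimes U_i$. Then $\tilde\pi_i=(\nu_i\otimes1)\rtimes(U_i\otimes\lambda)$. So $T$ is a field exactly when each $T(t)$ intertwines $\nu_1$ with $\nu_2$ and $T(st)=U_2(s)T(t)U_1(s)^*$.

For $f\in L^2G$, write $\theta_fh=h\otimes f$.

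**Lemma 2.2.**

(a) *A constant function $S$ is a field if and only if $S$ intertwines $\pi_1$ with $\pi_2$. In particular, $\tilde\pi$ determines $\pi$.*

(b) *Let $\gamma$ be a strongly continuous isometric action of $G$ on a Banach space $E$. Let $\xi\mapsto T_\xi$ be a bounded linear map $E\to\mathcal L(\mathcal H_1,\mathcal H_2)$, and let $\tilde T_\xi$ be the operator given by $t\mapsto T_{\gamma_t\xi}$. Then, with spans over all $\xi$ and $f$,*
$$[\tilde T_\xi\theta_f]=[\theta_fT_\xi],\qquad[\theta_f^*\tilde T_\xi]=[T_\xi\theta_f^*].\tag{2.2}$$
*If every $t\mapsto T_{\gamma_t\xi}$ is a field, then $[\pi_2(B)T_E]=[T_E\pi_1(B)]$.*

*Proof.* Since $[\delta(B)(1\otimes C^*(G))]=B\otimes C^*(G)$, the slices $b_{g,f}=\theta_g^*\widetilde{\mathrm{id}}(b)\theta_f$ span a dense subspace of $B$. Moreover $\theta_g^*\tilde\pi_i(b)\theta_f=\pi_i(b_{g,f})$. This proves (a).

The functions $t\mapsto f(t)\xi$ with $f\in C_c(G)$ span an $L^2$-dense subspace of $C_c(G,E)$. Applying $\gamma_t$ pointwise shows that the functions $t\mapsto f(t)\gamma_t\xi$ do too. This gives (2.2). Finally,
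$$[\pi_2(B)T_E]=[\theta_g^*\tilde\pi_2(b)\tilde T_\xi\theta_f]=[\theta_g^*\tilde T_\xi\tilde\pi_1(b)\theta_f]=[T_E\pi_1(B)].\qquad\square$$

### Full crossed products

Let $\beta$ be an action of $G$ on a $C^*$-algebra $D$. A pair $(\pi,\mu)$ of representations of $B$ and $D$ on the same module is *covariant* if $t\mapsto\mu(\beta_td)$ is a field from $\pi$ to $\pi$ for every $d\in D$. Write $\tilde\mu(d)$ for the associated operator. Covariance then says that $\tilde\pi$ and $\tilde\mu$ commute.

By Lemma 2.2(b), $[\pi(B)\mu(D)]=[\mu(D)\pi(B)]$ is a $C^*$-algebra, on which $B$ and $D$ act nondegenerately by multipliers. Let $(j_B,j_D)$ be the direct sum of representatives of all cyclic covariant pairs on Hilbert spaces, and define
$$B\boxtimes D=[j_B(B)j_D(D)],\qquad B_H=B\boxtimes C_0(G/H),$$
where $G$ acts on $G/H$ by left translation. Representations of $B\boxtimes D$ correspond bijectively to covariant pairs.

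**Lemma 2.3.** *Let $N$ be a closed normal subgroup of $G$.*

(a) *A function on $G/N$ is a field for the restricted coaction $\delta|$ if and only if its pullback to $G$ is a field for $\delta$.*

(b) *$B_N=B\rtimes_{\delta|}(G/N)$.*

(c) *If a locally compact group $Q$ acts on $D$ and commutes with $\beta$, then $B\boxtimes(D\rtimes Q)=(B\boxtimes D)\rtimes Q$, where $Q$ fixes $j_B$.*

*Proof.* (a) The operators $1\otimes\rho_s$ commute with $\tilde\pi_i$. So $t\mapsto T(tN)$ is a field if and only if $t\mapsto T(tx)$ is a field for every $x\in G/N$. Equivalently, multiplication by $(x,t)\mapsto T(tx)$ intertwines the representations $\pi_i\odot(1\otimes\lambda)$ on $\mathcal H_i\otimes L^2(G/N\times G)$.

After the substitution $y=tx$, this says that multiplication by $T(y)$ intertwines the representations $(\pi_i\odot\lambda_{G/N})\odot\lambda$. By Lemma 2.2(a), it is equivalent to intertwine the $\pi_i\odot\lambda_{G/N}$, which is the field condition for $\delta|$.

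(b) By (a) we may assume $N=e$. Put $W=W^\lambda$ and $\check f(t)=f(t^{-1})$. Then $\tilde\mu(f)=W(1\otimes M(\check f))W^*$, so (2.1) implies covariance.

Conversely, let $(\pi,\mu)$ be covariant. Then $W^*\tilde\pi(b)W$ commutes with $1\otimes M$ and $1\otimes\rho$. By (F4), $\tilde\pi=\operatorname{Ad}W\circ(\sigma\otimes1)$ for a representation $\sigma$ of $B$.

Given $u$, let $U$ be multiplication by $t\mapsto u_t$ on $L^2G\otimes\mathcal W_u$. It conjugates $\lambda\otimes1$ to $\lambda\otimes u$, so $U_{23}W_{12}U_{23}^*=W_{12}W^u_{13}$. Hence
$$\operatorname{Ad}W_{12}\circ(\sigma\odot u)_{13}=\tilde\pi\odot u=\operatorname{Ad}U_{23}\circ(\tilde\pi\otimes1)=\operatorname{Ad}(W_{12}W_{13}^u)\circ(\sigma\otimes1\otimes1).$$
Thus $(\sigma,\mu)$ satisfies (2.1). Taking $u=\lambda$ gives $\tilde\sigma=\tilde\pi$, so $\sigma=\pi$.

(c) We have $\widetilde{\mu\rtimes V}=\tilde\mu\rtimes(V\otimes1)$. By Lemma 2.2(a), $(\pi,\mu\rtimes V)$ is covariant exactly when $(\pi,\mu)$ is covariant and $V$ commutes with $\pi$. So the two algebras have the same universal property. $\square$

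## 3. Induction along equivariant correspondences

Let $\mathcal E$ be a $G$-equivariant $D_1$–$D_2$ correspondence, with strongly continuous action $\gamma$. Let $(\pi,\mu)$ be a covariant pair for $(B,D_2)$ on $\mathcal H$. Put
$$\mathcal H'=\mathcal E\otimes_\mu\mathcal H,\qquad T_\xi h=\xi\otimes h,\qquad\mu^{\mathcal E}(d)=d\otimes1 .$$

Call $(\pi,\mu)$ *inducible along $\mathcal E$* if there is a representation $\pi^{\mathcal E}$ of $B$ on $\mathcal H'$ such that $t\mapsto T_{\gamma_t\xi}$ is a field from $\pi$ to $\pi^{\mathcal E}$ for every $\xi$. That is,
$$\widetilde{\pi^{\mathcal E}}(b)\,\tilde T_\xi=\tilde T_\xi\,\tilde\pi(b).\tag{3.1}$$
This condition does not involve $D_1$, and it suffices to check it on a total set of vectors $\xi$.

**Lemma 3.1.**

(a) *If $\pi^{\mathcal E}$ exists, it is unique, and $(\pi^{\mathcal E},\mu^{\mathcal E})$ is covariant.*

(b) *If a pair is inducible along $\mathcal F$ and the induced pair is inducible along $\mathcal E$, then the original pair is inducible along $\mathcal E\otimes\mathcal F$, and $\pi^{\mathcal E\otimes\mathcal F}=(\pi^{\mathcal F})^{\mathcal E}$.*

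(c) *If $\mathcal E=D_2\otimes\mathcal W_u$ with action $\beta\otimes u$, then every covariant pair is inducible, and $\pi^{\mathcal E}=\pi\odot u$ on $\mathcal H'=\mathcal H\otimes\mathcal W_u$.*

*Proof.* (a) By (2.2), the ranges of the $\tilde T_\xi$ span a dense subspace of $\mathcal H'\otimes L^2G$. So (3.1) determines $\widetilde{\pi^{\mathcal E}}$, and hence $\pi^{\mathcal E}$. Covariance follows from (3.1) and the identity $\widetilde{\mu^{\mathcal E}}(d)\tilde T_\xi=\tilde T_{d\xi}$.

(b) The function $T_{\gamma_t\xi\otimes\gamma_t\eta}=T_{\gamma_t\xi}T_{\gamma_t\eta}$ is a product of fields.

(c) For $w\in\mathcal W_u$, the operator $(J_wf)(t)=f(t)u_tw$ intertwines $\lambda$ with $u\otimes\lambda$. Therefore $\tilde T_{d\otimes w}=(1\otimes J_w)\tilde\mu(d)$ intertwines $\tilde\pi$ with $(\pi\odot u)\odot\lambda$. $\square$

**Theorem 3.2.** *If $\delta$ is maximal, every covariant pair is inducible along every equivariant correspondence.*

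*Proof.* We have $\tilde T_\xi^*\tilde T_\eta=\tilde\mu(\langle\xi,\eta\rangle)$, and the ranges of the $\tilde T_\xi$ are total. So $\xi\otimes\zeta\mapsto\tilde T_\xi\zeta$ is a unitary
$$\mathcal E\otimes_{\tilde\mu}(\mathcal H\otimes L^2G)\to\mathcal H'\otimes L^2G .$$
By covariance, the representation $\sigma=\tilde\pi\rtimes(1\otimes M)$ of $A$ commutes with $\tilde\mu$. Transporting $1\otimes\sigma$ by this unitary gives a representation $\Sigma$ of $A$ on $\mathcal H'\otimes L^2G$ with
$$\Sigma(a)\tilde T_\xi=\tilde T_\xi\sigma(a).\tag{3.2}$$
Since $\tilde T_\xi$ acts pointwise, $\Sigma$ represents $C_0(G)$ by $1\otimes M$.

Next, $(1\otimes\rho_s)\tilde T_\xi=\tilde T_{\gamma_s\xi}(1\otimes\rho_s)$. Hence
$$(1\otimes\rho_s)\Sigma(a)\tilde T_\xi=\tilde T_{\gamma_s\xi}\,\sigma(\hat\delta_sa)(1\otimes\rho_s)=\Sigma(\hat\delta_sa)(1\otimes\rho_s)\tilde T_\xi .$$
So $(\Sigma,1\otimes\rho)$ is covariant for $\hat\delta$. By maximality,
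$$\Psi=(\Sigma\rtimes(1\otimes\rho))\circ\Phi^{-1}$$
is a representation of $B\otimes\mathcal K(L^2G)$ on $\mathcal H'\otimes L^2G$.

Its extension to multipliers sends $1\otimes M(f)$ to $1\otimes M(f)$ and $1\otimes\rho_s$ to $1\otimes\rho_s$. By (F4), it sends $1\otimes k$ to $1\otimes k$ for every compact $k$. Each $\Psi(b\otimes1)$ commutes with these operators, so it has the form $\pi'(b)\otimes1$. Thus $\Psi=\pi'\otimes\mathrm{id}$ for a representation $\pi'$ of $B$, and
$$\Sigma(j_B(b))=\Psi(\widetilde{\mathrm{id}}(b))=\widetilde{\pi'}(b).$$
Now (3.2) gives (3.1) with $\pi^{\mathcal E}=\pi'$. $\square$

For any coaction, call $\mathcal E$ *admissible* if the universal pair on the module $B\boxtimes D_2$ is inducible along it. Then
$$Y(\mathcal E)=\mathcal E\otimes_{D_2}(B\boxtimes D_2)$$
is a $(B\boxtimes D_1)$–$(B\boxtimes D_2)$ correspondence. Tensoring (3.1) with a representation of $B\boxtimes D_2$ shows that every covariant pair is then inducible. The induced pair is the one on $Y(\mathcal E)\otimes_{B\boxtimes D_2}\mathcal H=\mathcal E\otimes_\mu\mathcal H$.

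**Corollary 3.3.** *If $\mathcal E$ and $\mathcal F$ are composable and admissible, then $\mathcal E\otimes\mathcal F$ is admissible, and*
$$Y(\mathcal E)\otimes Y(\mathcal F)\cong Y(\mathcal E\otimes\mathcal F),\qquad(\xi\otimes c)\otimes y\mapsto\xi\otimes cy .$$
*If $\delta$ is maximal and $\mathcal E$ is an imprimitivity bimodule, then so is $Y(\mathcal E)$.*

*Proof.* Apply Lemma 3.1(b) to the universal pair. For the last claim, Lemma 3.1(c) shows that $Y$ preserves identity correspondences. So $Y(\mathcal E^*)$ is inverse to $Y(\mathcal E)$, and invertible correspondences are imprimitivity bimodules [7, Lemma 2.4]. $\square$

**Remark 3.4.** Let $q:B'\to B$ be an equivariant surjection from a maximal coaction. Since $\widetilde{\pi\circ q}=\tilde\pi\circ q$, composing representations with $q$ does not change the fields. By uniqueness, $(\pi,\mu)$ is inducible along $\mathcal E$ if and only if $(\pi\circ q)^{\mathcal E}$ vanishes on $\ker q$.

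## 4. Homogeneous spaces and Theorem A

We use the standard integral of densities on $K/H$. Let $F$ be continuous on $K$, compactly supported modulo $H$, and satisfy $F(kh)=\frac{\Delta_H}{\Delta_K}(h)F(k)$. Then there is $f\in C_c(K)$ with
$$F(k)=\int_Hf(kh)\tfrac{\Delta_K}{\Delta_H}(h)\,dh,\qquad\text{and we put}\qquad\oint_{K/H}F=\int_Kf .$$
This is a well-defined, positive, left-invariant functional. For $H\subseteq K\subseteq L$ and a density $F$ on $L/H$,
$$\oint_{L/H}F=\oint_{l\in L/K}\ \oint_{k\in K/H}F(lk)\tfrac{\Delta_L}{\Delta_K}(k).\tag{4.1}$$
Indeed, if $F$ comes from $f\in C_c(L)$, the inner integral is $\int_Kf(lk)\frac{\Delta_L}{\Delta_K}(k)\,dk$, so both sides equal $\int_Lf$.

Let $\mathcal E_c(H,K)$ consist of the continuous $\xi:G\to\mathbb C$, compactly supported modulo $H$, with
$$\xi(xh)=\tfrac{\Delta_H}{\Delta_K}(h)^{1/2}\,\xi(x)\qquad(h\in H).$$
Let $C_0(G/H)$ and $C_0(G/K)$ act by multiplication, and define
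$$\langle\xi,\eta\rangle(xK)=\oint_{k\in K/H}\overline{\xi(xk)}\eta(xk),\qquad(\gamma_s\xi)(x)=\xi(s^{-1}x).$$

If $c\in C_c(G)$ satisfies $\int_Hc(xh)\,dh=1$ on the support of $\xi$, then
$$\langle\xi,\eta\rangle(xK)=\int_K(c\bar\xi\eta)(xk)\,dk .$$
This shows that the inner product lies in $C_c(G/K)$ and that $\gamma$ is strongly continuous. So the completion $\mathcal E(H,K)$ is an equivariant $C_0(G/H)$–$C_0(G/K)$ correspondence, and it is full.

The pair $(H,K)$ is *admissible* when $\mathcal E(H,K)$ is, and then $Y(H,K)=Y(\mathcal E(H,K))$. We need two special cases.

* $\mathcal E(H,G)=L^2(G/H)$, with $\gamma=\lambda_{G/H}$.
* If $H$ is normal in $K$, then $\mathcal E(H,K)$ is Green's bimodule for the free and proper action of $K/H$ on $G/H$ [20, Chapter 4]. Thus $\mathcal K(\mathcal E(H,K))=C_0(G/H)\rtimes(K/H)$. The group $K/H$ acts by $(V_k\xi)(x)=\Delta_{K/H}(k)^{1/2}\xi(xk)$, which commutes with $\gamma$.

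**Lemma 4.1.** *Pointwise multiplication gives an isomorphism of equivariant correspondences*
$$\mathcal E(H,K)\otimes_{C_0(G/K)}\mathcal E(K,L)\cong\mathcal E(H,L).$$
*For $H=e$, it carries $V_k\otimes1$ to $V_k$ for $k\in K$.*

*Proof.* The modular factors multiply correctly, so $\xi\eta\in\mathcal E_c(H,L)$. The factor in (4.1) cancels the one in the transformation law of $\bar\eta\eta'$. Therefore
$$\langle\xi\eta,\xi'\eta'\rangle(xL)=\oint_{l\in L/K}\overline{\eta(xl)}\,\langle\xi,\xi'\rangle(xlK)\,\eta'(xl)=\langle\xi\otimes\eta,\xi'\otimes\eta'\rangle(xL).$$
Given $\zeta\in\mathcal E_c(H,L)$, choose $\eta\in\mathcal E_c(K,L)$ strictly positive on its support. Then $\zeta/\eta\in\mathcal E_c(H,K)$, so the map is onto. It clearly respects $\gamma$ and $C_0(G/H)$.

For $H=e$ we have $\Delta_L(k)^{1/2}\xi(xk)\eta(xk)=\Delta_K(k)^{1/2}\xi(xk)\eta(x)$, which is the last claim. $\square$

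**Proof of Theorem A(1) and (2).** Admissibility is Theorem 3.2. Part (2) follows from Corollary 3.3, applied to $\mathcal E(H,K)$ with left algebra $\mathcal K(\mathcal E(H,K))$, together with Lemma 2.3(c). Part (1) follows from Corollary 3.3 and Lemma 4.1. $\square$

The proof of (1) uses only admissibility, so it also proves the last sentence of Theorem C. Part (3) is proved in §8.

Part (2) is an imprimitivity theorem for arbitrary $H\subseteq K$. A covariant pair $(\pi,\mu)$ for $G/H$ is induced from $G/K$ if and only if there is a covariant pair $(\pi,\nu)$ for $\mathcal K(\mathcal E(H,K))$ such that the extension of $\nu$ to multipliers restricts to $\mu$ on $C_0(G/H)$.

## 5. Proof of Theorem B

Let $q:B^m\to B$ be as in (F2). A superscript $m$ marks objects built from $B^m$.

By Lemma 3.1(c), $Y^m(H,G)\otimes_{B^m}B$ is $B\otimes L^2(G/H)$ with the pair $(q\odot\lambda_{G/H},1\otimes M)$. Hence $R_H$ is exactly the image of $B^m_H$ on this module.

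The module $Y_s(H,K)=Y^m(H,K)\otimes_{B_K^m}R_K$ carries a left action of $B_H^m$. Tensoring with the faithful representation of $R_K$ on $B\otimes L^2(G/K)$ does not change the kernel of this action. By (1.1), the result of tensoring is
$$Y^m(H,K)\otimes Y^m(K,G)\otimes_{B^m}B\cong Y^m(H,G)\otimes_{B^m}B .$$
So the action factors through a faithful action of $R_H$. Using (1.1) again,
$$Y_s(H,K)\otimes_{R_K}Y_s(K,L)\cong Y^m(H,K)\otimes Y^m(K,L)\otimes_{B^m_L}R_L\cong Y_s(H,L).$$

For normal $H$, the equality $R_H=B\rtimes_{\delta|}(G/H)$ is (F1) for $\delta|$.

If $\delta$ is normal, applying $\widetilde{\mathrm{id}}$ in the first leg represents $R_H$ faithfully by the pair $(\mathrm{id}\odot(\lambda\otimes\lambda_{G/H}),1\otimes1\otimes M)$. The reduced crossed product is by definition generated by the pair $(\mathrm{id}\odot\lambda,1\otimes M|_{C_0(G/H)})$. The two underlying systems of imprimitivity are induced from $\lambda|_H$ and from the regular representation of $H$. By (F4) they have unitarily equivalent multiples, so the two algebras are canonically isomorphic.

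The comparison with the bimodule of [2] is in §8. $\square$

## 6. Proof of Theorem C

For a unitary representation $\tau$ of $K$, let $\mathcal E_\tau$ be the Hilbert $C_0(G/K)$-module of continuous $F:G\to\mathcal W_\tau$ with $F(xk)=\tau_k^{-1}F(x)$ and $\|F(\cdot)\|\in C_0(G/K)$. The group $G$ acts by left translation. By a partition of unity, a submodule that is dense in every fibre is dense. There are therefore equivariant unitaries
$$\mathcal E(H,K)\cong\mathcal E_{\lambda_{K/H}},\quad\xi\mapsto\big(x\mapsto\xi(x\,\cdot)|_K\big),$$
$$\mathcal E_{u|_K}\cong C_0(G/K)\otimes\mathcal W_u,\quad F\mapsto\big(xK\mapsto u_xF(x)\big).$$
In the second, $u$ is a representation of $G$, and $G$ acts diagonally on the right-hand side.

**(a) ⇒ (b).** Let $(\pi_0,\mu)$ be a covariant pair on a Hilbert space $\mathcal H$ that represents $B_K$ faithfully. Put $\pi=\pi_0\circ q$, a representation of $B^m$. By Remark 3.4 and faithfulness, it suffices to show that $\pi^{\mathcal E_\tau}$ kills $\ker q$ whenever $\tau\prec u|_K$.

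We construct all the $\pi^{\mathcal E_\tau}$ at once. Let $G$ act on $D=C_0(G/K,C^*(K))$ by translation. Define the equivariant Hilbert $D$-module $\mathcal U$ like $\mathcal E_\tau$, using functions $F:G\to C^*(K)$ with $F(xk)=k^{-1}F(x)$. Let $\mathcal F_\tau=C_0(G/K,\mathcal W_\tau)$, regarded as a $D$–$C_0(G/K)$ correspondence on which $G$ acts by translation only. Then
$$\mathcal U\otimes_D\mathcal F_\tau\cong\mathcal E_\tau,\qquad F\otimes\phi\mapsto\big(x\mapsto\tau(F(x))\phi(xK)\big).$$

The pair $(\pi\otimes1,\mu\otimes\mathrm{id})$ on the Hilbert $C^*(K)$-module $\mathcal H\otimes C^*(K)$ is covariant for $(B^m,D)$. Inducing it along $\mathcal U$ gives a representation $\Pi$ of $B^m$ on a Hilbert $C^*(K)$-module $Z$.

Tensoring with $\tau$ shows that $\Pi\otimes_\tau1$ is induced along $\mathcal U$ from $(\pi\otimes1,\mu\otimes\tau)$. By Lemma 3.1(c), that pair is induced along $\mathcal F_\tau$ from $(\pi,\mu)$. So $\Pi\otimes_\tau1\cong\pi^{\mathcal E_\tau}$ by Lemma 3.1(b), and
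$$\ker\pi^{\mathcal E_\tau}=\{b\in B^m:\langle Z,\Pi(b)Z\rangle\subseteq\ker\tau\}.$$
If $\tau\prec u|_K$, this formula and Lemma 3.1(c) give
$$\ker\pi^{\mathcal E_\tau}\supseteq\ker\pi^{\mathcal E_{u|_K}}=\ker\big((\pi_0\odot u)\circ q\big)\supseteq\ker q .$$

In particular, by (F4), $(e,K)$ is always admissible. By Lemma 2.3(c), $A\rtimes K$ acts on $Y(e,K)$.

**(b) ⇒ (a).** Let $B'=C_0(G/K)\rtimes G$, with its maximal dual coaction $\delta'$. Choose $u$ faithful on $C^*(G)$, and put
$$q=\pi_{u|_K},\qquad B=q(B').$$
Since $1\prec u$, the representations $u\otimes u$ and $u$ are weakly equivalent. By (F3),
$$\ker\big((q\otimes\mathrm{id})\circ\delta'\big)=\ker(q\odot u)=\ker\pi_{(u\otimes u)|_K}=\ker q .$$
So $\delta'$ descends to an injective homomorphism $\delta$ on $B$. It inherits the other coaction axioms.

Since $1_K\prec u|_K$, the representation $\pi_1=M\rtimes\lambda_{G/K}$ factors through $B$. By Example 2.1, $(\pi_1,M)$ is a covariant pair for $C_0(G/K)$.

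Let $\tau=\lambda_{K/H}$. The space $\mathcal E_\tau\otimes_ML^2(G/K)$ is the space of $\operatorname{Ind}_K^G\tau$. Example 2.1 and uniqueness give
$$\pi_1^{\mathcal E_\tau}=(1\otimes M)\rtimes(\gamma\otimes\lambda_{G/K})=\pi_\tau .$$
If $(H,K)$ is admissible for $\delta$, Remark 3.4 gives $\pi_\tau\prec\pi_{u|_K}$. By (F3), $\tau\prec u|_K$.

**(b) ⇒ (c).** Take $Y=Y(H,K)$, and apply Corollary 3.3 and Lemma 4.1.

**(c) ⇒ (b).** Fix a coaction and $q:B^m\to B$. Put $Y_0=Y^m(H,K)\otimes_{B_K^m}B_K$, and regard $Y$ as a $B^m_H$–$B_K$ correspondence.

By uniqueness, $Y(e,H)=Y^m(e,H)\otimes_{B^m_H}B_H$, and likewise for $K$. Theorem A(1) and (c) give
$$Y^m(e,H)\otimes Y_0\cong Y(e,K)\cong Y^m(e,H)\otimes Y$$
as $(A\rtimes H)$–$B_K$ correspondences. By Theorem A(2) we may cancel $Y^m(e,H)$, so $Y_0\cong Y$. Hence $\ker q$ kills $Y_0$, and Remark 3.4 gives admissibility. $\square$

## 7. Proof of Theorem D

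Let $S$ be the universal cover of $SL_2(\mathbb R)$, with Lie algebra $\mathfrak s$. Put
$$E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad F=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad a=\exp2E,\qquad b=\exp2F .$$
By Sanov's theorem, $a$ and $b$ freely generate a subgroup $\Gamma\subseteq S$ on which $\operatorname{Ad}$ is injective. In the standard basis, $\operatorname{Ad}\Gamma\subseteq GL_3(\mathbb Z)$. Let $\chi$ be the character of $\Gamma$ with $\chi(a)=\chi(b)=-1$.

The next lemma is related to work of Bekka–Valette [3] and Gorfine [10] on restricting representations to lattices. We need a specific character and the universal cover, so we give a direct proof. Its last step is Furstenberg's argument about invariant measures on projective space.

We use the pseudodifferential extension [5, Theorem 3.5], which holds for the full group $C^*$-algebra. The compactly supported classical pseudodifferential convolution operators of order zero are multipliers of $C^*(S)$. Their closure $\Psi^*(S)$ is unital, and the principal symbol gives an exact sequence
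$$0\to C^*(S)\to\Psi^*(S)\to C(\mathbb S)\to0,\tag{7.1}$$
where $\mathbb S$ is the sphere of half-lines in $\mathfrak s^*$. Conjugation by a group element transports convolution kernels by an inner automorphism. It therefore preserves $\Psi^*(S)$ and acts on principal symbols by the coadjoint action.

**Lemma 7.1.** *No unitary representation $v$ of $S$ satisfies $\chi\prec v|_\Gamma$.*

*Proof.* Suppose one does. Extend the character $\chi$ of $C^*(v(\Gamma))$ to a state on all bounded operators, and compose with $v$. This gives a state $\omega$ on $\mathcal M(C^*(S))$ with $\omega(g)=\chi(g)$ for $g\in\Gamma$. In its GNS representation $(\sigma,\mathcal H,\Omega)$ we have $\sigma(g)\Omega=\chi(g)\Omega$. In particular, $\omega$ is invariant under conjugation by $\Gamma$.

Let $p$ be the projection onto $[\sigma(C^*(S))\mathcal H]$. It commutes with $\sigma$, and $S$ acts continuously on its range. The element $g=ab$ fixes $p\Omega$, and its image in $SL_2(\mathbb R)$ has trace $6$. So $\operatorname{Ad}g$ has a contracted and an expanded eigenvector, and these generate $\mathfrak s$.

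If $x$ lies in either of the corresponding one-parameter subgroups, Mautner's argument gives
$$\|\sigma(x)p\Omega-p\Omega\|=\|\sigma(g^nxg^{-n})p\Omega-p\Omega\|\to0$$
as $n\to+\infty$ or as $n\to-\infty$. Thus $S$ fixes $p\Omega$. Since $\chi(a)=-1$, we get $p\Omega=0$.

Hence $\omega$ vanishes on $C^*(S)$. By (7.1), it defines a $\Gamma$-invariant probability measure on $\mathbb S$. Using the Killing form, push this measure to the projective space of $\mathfrak s$.

The operator $\operatorname{Ad}a$ is a single unipotent Jordan block, so $(\operatorname{Ad}a)^n\ell\to\mathbb RE$ for every line $\ell$. By dominated convergence, the measure is the point mass at $\mathbb RE$. The same argument with $b$ shows that it is the point mass at $\mathbb RF$, a contradiction. $\square$

Now suppose that the identity component $G_0$ is not amenable. The Gleason–Yamabe theorem and Iwasawa's splitting theorem [11, 12] give a compact normal subgroup $N$ of $G_0$ such that $G_0/N$ is a Lie group and its universal covering map lifts to a continuous homomorphism into $G_0$.

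The group $G_0/N$ is not amenable, so its Lie algebra has a noncompact Levi factor and contains a copy of $\mathfrak s$. We obtain a continuous homomorphism $\phi:S\to G_0$ such that $\operatorname{Ad}_{G_0/N}(\phi(s)N)$ restricts to $\operatorname{Ad}s$ on that copy.

Therefore $\phi$ is injective on $\Gamma$, and each compact subset of $G$ contains only finitely many points of $\phi(\Gamma)$. So $K=\phi(\Gamma)$ is closed, discrete and free. Put $H=\phi(\ker\chi)$. Then $\lambda_{K/H}=1\oplus\chi$, and condition (a) would give $\chi\prec(u\circ\phi)|_\Gamma$, contradicting Lemma 7.1.

An almost connected group is amenable exactly when its identity component is. If $G$ is amenable, every closed subgroup $K$ is amenable, so $\lambda_{K/H}\prec\lambda|_K$ by (F4). Theorem C now gives the last assertion. $\square$

## 8. Agreement with the earlier constructions

This section proves Theorem A(3) and the last assertion of Theorem B.

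### The algebras of Buss and Echterhoff

Their full crossed product is the algebra of compact operators on
$$\mathcal E(e,H)^*\otimes_{C_0(G)\rtimes H}(A\rtimes H);$$
see [4, §§1–2]. By Lemma 2.3 this module is $Y(\mathcal E(e,H)^*)$. For maximal $\delta$, Corollary 3.3 identifies its compact operators with $B_H$.

### The bimodules of Kaliszewski and Quigg

Let $\delta$ be maximal, and let $H\subseteq K$ be normal in $G$. The restriction of $\delta$ to $G/H$ is maximal [13, Corollary 7.2]. By Lemma 2.3(a), we may pass to $G/H$ and assume $H=e$.

Let $X$ be Green's imprimitivity bimodule between $(A\otimes C_0(G/K))\rtimes G$ and $A\rtimes K$. Let $P$ be the crossed product of Katayama's bimodule $B\otimes L^2G$ by $G/K$. By [13, Corollary 6.4],
$$X\otimes_{A\rtimes K}Y^G_{G/K}(\delta)\cong P .$$
Since $X$ is invertible, it suffices to prove $X\otimes Y(e,K)\cong P$.

The coaction on Katayama's bimodule is given in [13, Proposition 4.2]; see also [1, §4.3]. In the regular representation it realizes $P$ as $\Theta\cdot(B_K\otimes L^2G)$, where $(\Theta\zeta)(y,t)=\zeta(ty,t)$ on $B\otimes L^2(G/K)\otimes L^2G$. The left actions of $B$, $C_0(G)$, $G$ and $C_0(G/K)$ are
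$$\mathrm{id}\odot(1\otimes\lambda),\qquad1\otimes1\otimes M,\qquad1\otimes\lambda_{G/K}\otimes\rho,\qquad1\otimes M\otimes1 .$$
Conjugating by $\Theta$ identifies $P$ with $B_K\otimes L^2G$, where the four actions become
$$\tilde j_B,\qquad1\otimes M,\qquad1\otimes\rho,\qquad\tilde j_{C_0(G/K)}.\tag{8.1}$$

The usual model of Green induction gives $X\otimes Y(e,K)=\mathcal F\otimes_{C_0(G/K)}B_K$. Here $\mathcal F$ is the completion of the continuous functions $F:G\to\mathcal E(e,K)$, compactly supported modulo $K$, with $F(sk)=V_k^{-1}F(s)$ and inner product $\int_{G/K}\langle F(s),F'(s)\rangle$.

In this model $a\in A$ acts at $s$ by $\hat\delta_s^{-1}(a)$, the group $G$ translates $s$, and $C_0(G/K)$ multiplies in $s$. In particular, $B$ acts pointwise. Checking (3.1) at each $s$ shows that this is the representation induced along $\mathcal F$, with $\gamma$ acting pointwise.

For $\zeta\in C_c(G/K\times G)$, define
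$$(J\zeta)(s)(x)=\Delta_G(s)^{-1/2}\zeta(xK,xs^{-1}).$$
Since $\Delta_K=\Delta_G|_K$, we have $J\zeta\in\mathcal F$. With Haar measures normalized by Weil's formula,
$$\langle J\zeta,J\zeta\rangle(xK)=\int_G\Delta_G(s)^{-1}|\zeta(xK,xs^{-1})|^2\,ds=\int_G|\zeta(xK,t)|^2\,dt .$$
The range of $J$ contains the dense set of averages $s\mapsto\int_KV_kF_0(sk)\,dk$ with $F_0\in C_c(G\times G)$. So $J$ is a unitary $C_0(G/K)\otimes L^2G\to\mathcal F$.

Substituting $t=xs^{-1}$ shows that $J$ matches the last three actions in (8.1) with those of $C_0(G)$, $G$ and $C_0(G/K)$ on $\mathcal F$. It also carries diagonal left translation to $\gamma$. By Lemma 3.1(a) and (c), $J\otimes1$ therefore matches the actions of $B$. Hence $X\otimes Y(e,K)\cong P$.

### The reduced bimodules

Let $\delta$ be normal and let $H$ be normal in $K$. The dual action gives an action $\alpha$ of $Q=K/H$ on $R_H\subseteq\mathcal M(A)$, and $R_K\subseteq\mathcal M(R_H)$. The bimodule $Z$ of [2] is Rieffel's completion of $C_c(G/H)R_HC_c(G/H)$ for the $R_K$-valued inner product $\int_Q\alpha_k(a^*a')\,dk$.

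Represent $a$ by the operator $\Lambda_a:R_H\to R_H\otimes L^2Q$ given by $(\Lambda_ac)(k)=\alpha_k(a)c$. Then $\Lambda_a^*\Lambda_{a'}$ is the inner product. The same formula, starting from $C_c(G/H)$, defines $\Lambda_\xi$ for $\xi\in\mathcal E=\mathcal E(H,K)$. Since $\alpha$ fixes $j_B$,
$$Z=[(j_B(B)\otimes1)\Lambda_{\mathcal E}].$$

For each $k$, the function $t\mapsto\alpha_k(\gamma_t\xi)=\gamma_t(\alpha_k\xi)$ is a field from $j_B$ to itself, by covariance. So $t\mapsto\Lambda_{\gamma_t\xi}$ is a field from $j_B$ to $j_B\otimes1$. Lemma 2.2(b) gives
$$Z=[\Lambda_{\mathcal E}j_B(B)]=[\Lambda_{\mathcal E}R_K].$$
Thus $\xi\otimes c\mapsto\Lambda_\xi c$ is a unitary $Y_s(H,K)\to Z$, and it respects $C_0(G/H)$. The field property just checked is (3.1), tested in the faithful representation $R_K\subseteq\mathcal M(R_H)$. By uniqueness, the unitary also respects $B$. $\square$
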